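\documentclass[aps,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Var}{\mathop{\rm Var}}
\newcommand{\He}{{\rm He}}
\newcommand{\Pm}{P_{\max}}

\title{Maximum power of Langevin motors driven by impact noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J. Bok and V. \v{C}\'apek (2002) simulated the Porto rotor with linear friction and Poisson distributed impacts. They found that it climbs a weak potential gradient and took this as a challenge to the Second law. Here the largest power that such a bath can deliver is determined exactly, for any number of coordinates and all bath parameters. It is given by a variational problem for velocity distributions. We prove that no static or time-dependent potential exceeds it, and that a periodic drive, using no measurement, comes arbitrarily close to it. For one coordinate with damping rate $\gamma$ and impact rate $\gamma/\epsilon$, the maximum behaves as $\frac38\epsilon^2\gamma k_BT$ for small $\epsilon$ and as $[1-1.62\ldots\epsilon\,{\rm e}^{-2\epsilon/3}]\gamma k_BT$ for large $\epsilon$. At a common temperature it is positive for every finite impact rate and vanishes in the limit of thermal noise. A load--velocity inequality for all static ratchets follows.
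\end{abstract}

\maketitle

\section{Introduction}

A ratchet immersed in a single equilibrium bath cannot lift a load \cite{Fey,Rei}. Bok and \v{C}\'apek \cite{BC} nevertheless observed lifting in simulations of the rotor proposed by Porto \cite{Por}. Their Langevin forces are sequences of impacts whose two-point correlations obey the fluctuation-dissipation relation. Such forces are white but not Gaussian, and white shot noise was already known to drive currents \cite{LBH,Rei}. The natural question is therefore how much power this bath can supply.

Partial answers exist. Kanazawa, Sagawa and Hayakawa \cite{KSH} extracted work from symmetric non-Gaussian noise and optimized the power of slow rectangular cycles of an overdamped, weakly quartic trap. Particular shot-noise engines were analyzed in \cite{Maj}. Huang and Park \cite{HP} derived generalized second laws for overdamped jump dynamics, with work bounds that contain averages over the driven process itself. With inertia, the maximum power is known for weakly damped harmonic traps in Gaussian baths \cite{DKL,Mov}.

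We go beyond these results in two respects:
\begin{itemize}
\item We obtain a bound that depends on the bath alone. It holds for all potentials and any number of coordinates, without a perturbation expansion.
\item We prove that the bound is the exact supremum, by constructing a motor that approaches it.
\end{itemize}

Several ingredients are borrowed. The bound is a jump-process analogue of the entropy and Cram\'er--Rao argument for feedback cooling \cite{KQ,HS}, and it involves a nonlocal Fisher information \cite{MZ}. Approximating Hamiltonian maps by mechanical operations is known without a bath \cite{BT,KPS}. Reusable auxiliary variables are known to help work extraction \cite{Boe}. The new step in the construction is to let the position of each particle store entropy for its own velocity, at a finite rate and in contact with the bath.

\section{Formulation of the problem}

We put $k_B=1$ and absorb the masses into the coordinates. For $i=1,\dots,N$,
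\be
\dot x_i=v_i,\qquad \dot v_i+\gamma_iv_i=-\partial_i\Phi(x,t)+\xi_i(t).\label{lang}
\ee
The $\xi_i$ are independent trains of $\delta$-impacts. The impacts occur at Poisson times with rate $\lambda_i$, and their sizes are independent centered Gaussians of variance $\sigma_i^2$. We write
\be
\lambda_i\sigma_i^2=2\gamma_iT_i,\qquad \epsilon_i=\gamma_i/\lambda_i,\qquad \Gamma=\sum_i\gamma_i ,
\ee
all parameters being positive.

A potential is called {\em admissible} if it is $C^2$ in $x$, its Hessian and $\nabla\Phi(0,t)$ are bounded, and it and these derivatives are $C^1$ in $t$ between isolated switching times. Initial distributions are assumed to have finite second moments. The loaded rotor of \cite{BC} is admissible, since its charges never touch the track. It has $N=2$, $T_x=T_\Theta$, $\epsilon_x=10$, $\epsilon_\Theta=0.1$ and $\gamma_\Theta=10^{-4}\gamma_x$.

The mean energy drawn from the baths up to time $t$ is
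\be
Q(t)=\int_0^t\sum_i\gamma_i\left(T_i-\langle v_i^2\rangle\right)ds ,
\ee
and the output power is the long-time value of $Q(t)/t$. If $\Phi$ is a static periodic function plus a load $f\cdot x$, the force is bounded and $Q(t)=f\cdot\langle x(t)-x(0)\rangle+O(1)$. For a driven trap with bounded mean energy, $Q(t)$ equals the mean work delivered to the drive, up to $O(1)$.

Let $g_s$ be the centered Gaussian density of variance $s$, and $g=g_1$. For a probability density $p$ on the line define
\be
I[p]=\iint g(z)\,p(u)\ln\frac{p(u)}{p(u+z)}\,du\,dz,\qquad
K(j)=\inf\{\Var p:\ I[p]\le j\}.\label{IK}
\ee
The functional $I$ is convex and invariant under translation and reflection. Hence convolution does not increase it. Also $I[g_s]=1/(2s)$. Mixing centered densities shows that $K$ is convex and finite for $j>0$. The function
\be
{\cal K}(G)=\inf\Big\{\sum_i\gamma_i\sigma_i^2K(j_i):\ j_i>0,\ \sum_i\lambda_ij_i\le G\Big\}
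\ee
is therefore convex, finite and continuous for $G>0$. We shall show that the maximum power is
\be
\Pm=\sum_i\gamma_iT_i-{\cal K}(\Gamma).\label{Pmax}
\ee
Below, $c$ and $C$ are positive constants that may change from line to line. We fix a smooth even cut-off $0\le\zeta\le1$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. The entropy of a density is $S[\rho]=-\int\rho\ln\rho$.

\section{Upper bound}

{\bf Proposition 1.} {\em Let $V_i(t)=\langle x_i(t)-x_i(0)\rangle/t$. For every admissible potential and every initial distribution,}
\be
\limsup_{t\to\infty}\Big[\frac{Q(t)}t+\sum_i\gamma_iV_i(t)^2\Big]\le\Pm .\label{upper}
\ee

{\em Proof.} Let $\mu_i^t$ be the distribution of $v_i$ averaged over $[0,t]$. The bracket equals $\sum_i\gamma_i(T_i-\Var\mu_i^t)$. We must therefore show
\be
\liminf_{t\to\infty}\sum_i\gamma_i\Var\mu_i^t\ge{\cal K}(\Gamma).\label{goal}
\ee

Suppose first that $(x,v)$ initially has a bounded density $\rho_0$ of compact support. The flow $\phi_t$ of (\ref{lang}) without impacts has the constant Jacobian ${\rm e}^{-\Gamma t}$. Thus $r_t={\rm e}^{-\Gamma t}\rho_t\circ\phi_t$ obeys
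\[
\partial_tr=\sum_i\lambda_i({\cal Q}_{i,t}\,r-r),
\]
where ${\cal Q}_{i,t}$ is convolution in $v_i$ with $g_{\sigma_i^2}$, transported by $\phi_t$. These are symmetric Markov operators, so $r_t\le\sup\rho_0$.

Differentiate the phase-space integral of $\int_0^{r_t}\ln(s+\eta)\,ds$ with respect to $t$. After symmetrization, the derivative consists of integrals of $-\frac12\lambda_i(r-r')\ln[(r+\eta)/(r'+\eta)]$, where $r$ and $r'$ are the values before and after an impact. Integrate in time and let $\eta\downarrow0$. Both sides converge monotonically. Since $S[\rho_t]=S[r_t]-\Gamma t$, we get
\be
S[\rho_t]-S[\rho_0]=\int_0^t\Big(\sum_i\lambda_iI_i[\rho_s]-\Gamma\Big)ds .\label{bal}
\ee
Here $I_i[\rho]$ is the $g$-average of the relative entropy between $\rho$ and its translate by $\sigma_iz$ in $v_i$. Let $p_i^t$ be the time-averaged density of $v_i/\sigma_i$. By the log-sum inequality,
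\[
t^{-1}\int_0^tI_i[\rho_s]\,ds\ge I[p_i^t].
\]

Consider a sequence of times along which all $\Var\mu_i^t$ stay bounded. By the Cauchy--Schwarz inequality, the standard deviation of $x(s)$ is $O(t)$ for $s\le t$. The force is Lipschitz, so that of $v(t)$ is $O(t^2)$. Hence $S[\rho_t]\le C\ln t$, and (\ref{bal}) gives $\sum_i\lambda_iI[p_i^t]\le\Gamma+o(1)$. Continuity of ${\cal K}$ now gives (\ref{goal}).

For a general initial state, divide time into windows of small length $\theta$. In each window, with a fixed positive probability, every coordinate receives exactly two impacts, one in the first third and one in the last. Fix their times and the state at the start of the window. The derivative of the final $(x/\theta,v)$ with respect to the $2N$ impact sizes differs by $O(\theta)$ from its free-flight value. The latter consists of bounded $2\times2$ blocks with determinants at least $1/3$. The final state therefore has a density, and the later evolution preserves this property.

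It follows that the singular part of the distribution has mass tending to zero. For any $\eta>0$, the distribution at some time thus dominates $(1-\eta)\rho_0$, with $\rho_0$ as above. If $\mu\ge a\mu'$ for probability measures $\mu$ and $\mu'$, then $\Var\mu\ge a\Var\mu'$. So (\ref{goal}) holds with an extra factor $1-\eta$, and $\eta$ is arbitrary. $\square$

\section{Construction of the motor}

{\bf Proposition 2.} {\em For every $\delta>0$ there is a time-periodic admissible potential $\Phi=\frac12\Omega^2|x|^2+U$, with $U$ bounded, such that for every initial distribution the mean energy stays bounded and $\liminf_{t\to\infty}Q(t)/t\ge\Pm-\delta$.}

We first find a nearly optimal velocity-dependent force. We then make it Hamiltonian, and finally produce it by potentials. As $\delta$ is arbitrary, it suffices to reach $\Pm-5\delta$.

We use Harris' theorem in the following form \cite{HM}. Suppose a Markov chain satisfies $\langle|v_1|^2\rangle\le\theta|v_0|^2+C$ with $\theta<1$, and its transition probabilities from each ball dominate a common nonzero measure. Then it has a unique stationary distribution, and the total variation distance from it after $k$ steps is at most $C(1+|v_0|^2){\rm e}^{-ck}$. For our chains the first hypothesis follows from linear friction with a bounded additional force. The second follows from the event that each coordinate receives exactly one impact.

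\subsection{A velocity-dependent force}

{\bf Lemma.} {\em There are odd, smooth, compactly supported functions $F_i$ such that the stationary distributions $\pi_i$ of $\dot v=-\gamma_iv+F_i(v)+\xi_i$ satisfy}
\be
\sum_i\pi_i(F_i')>0,\qquad -\sum_i\pi_i(vF_i)>\Pm-\delta .\label{feed}
\ee

{\em Proof.} By continuity of ${\cal K}$, choose densities $p_i$ with
\be
\sum_i\lambda_iI[p_i]<\Gamma,\qquad \sum_i\gamma_i\sigma_i^2\Var p_i<{\cal K}(\Gamma)+\delta .\label{strict}
\ee
By centering and symmetrizing, we may take them even. Drop the index, and let $\rho$ be the density of $v=\sigma u$.

We regularize $\rho$ in two steps that preserve (\ref{strict}). First convolve it with a narrow density proportional to $1/\cosh\alpha v$. Then $|\rho'|\le\alpha\rho$, and all derivatives of $\ln\rho$ are bounded. Next multiply it by $[1+n^{-1}\cosh2\alpha v]^{-1}$ and normalize. The logarithmic derivative is now bounded by $3\alpha$, so $I$ and the variance change arbitrarily little for large $n$, by dominated convergence. Moreover, $\rho'/\rho\le-\alpha/2$ for large $v$.

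Define
\[
b=\frac{k*\rho'}{\rho},\qquad k(z)=\lambda\int_{|z|}^\infty(s-|z|)\,g_{\sigma^2}(s)\,ds .
\]
The kernel $k$ is positive with Gaussian tails, and $|\ln[\rho(v-z)/\rho(v)]|\le3\alpha|z|$. Hence $b$ is odd and bounded, has bounded derivatives, and satisfies $b\le-c$ for large $v$. Also
\[
(b\rho)'=\lambda(g_{\sigma^2}*\rho-\rho),
\]
so $\rho$ is stationary for $\dot v=b(v)+\xi$. It is the only stationary distribution, because every transition probability dominates an everywhere positive density. Multiplying the last identity by $\ln\rho$ and by $v^2/2$, and integrating, gives $\langle b'\rangle=-\lambda I[p]$ and $\langle vb\rangle=-\gamma T$. For $F=b+\gamma v$ this means
\[
\langle F'\rangle=\gamma-\lambda I[p],\qquad -\langle vF\rangle=\gamma T-\gamma\sigma^2\Var p .
\]
Thus (\ref{strict}) gives (\ref{feed}).

It remains to replace $F$ by $F^{(m)}=\zeta(v/m)F$. Uniformly in large $m$, the generator applied to $v^4$ is at most $C-c|v|^3$. The stationary distributions therefore have bounded third absolute moments. Any limit of them is stationary for $b$, since the two dynamics agree on $[-m,m]$, and so equals $\rho$. The derivatives of $F^{(m)}$ are uniformly bounded and $|vF^{(m)}|\le C(1+v^2)$. Both averages thus converge, and (\ref{feed}) holds for large $m$. $\square$

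\subsection{The position as an entropy store}

Let $y=(q,v)\in\mathbb R^{2N}$, $\chi(q)=q\,\zeta(q/R)$ and
\[
H(y)=-\sum_i\chi(q_i)F_i(v_i).
\]
The {\em ideal motor} follows the flow of $H$ together with the baths:
\be
\dot q_i=-\chi(q_i)F_i'(v_i),\qquad \dot v_i=\chi'(q_i)F_i(v_i)-\gamma_iv_i+\xi_i .\label{ideal}
\ee
After each stage of duration $t_1$, the pairs $(q_i,v_i)$ are permuted cyclically. The motor runs for a time $t_w$ that is a multiple of $t_1$. The flow of $H$ changes the energy $|y|^2/2$ at the rate
\be
w(y)=\sum_i\left[\chi'(q_i)v_iF_i(v_i)-q_i\chi(q_i)F_i'(v_i)\right].
\ee
Let $W_*(y)=\langle\int_0^{t_w}w\,dt\rangle$ be the mean work done on the motor when it starts from $y$. Put $C_0=8\sum_iT_i+2$. We claim that $t_1$ and $R$ can be fixed so that, for all large $t_w$,
\be
\langle W_*\rangle\le-(\Pm-4\delta)\,t_w\quad\mbox{whenever initially }\langle|y|^2\rangle\le C_0 .\label{idealwork}
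\ee

Let $v^\circ$ be the velocity process with $\chi'$ replaced by $1$, permutations included. Sampled once per stage, it satisfies Harris' theorem, and its stationary second moment is bounded independently of $t_1\ge1$. Apply the same theorem to the single velocities within a stage. In the stationary regime, the integrals of $F_i'$ and $vF_i$ over a stage then have means $t_1\pi_i(F_i')+O(1)$ and $t_1\pi_i(vF_i)+O(1)$. By (\ref{feed}) we can fix $t_1$ so that the first means have a positive sum, and the stationary mean rate of $-\sum_iv_i^\circ F_i(v_i^\circ)$ exceeds $\Pm-2\delta$.

As long as all $|q_i|\le R$, we have $v=v^\circ$ and $\dot q_i=-F_i'(v_i^\circ)q_i$. In $N$ stages each position passes once through each index $i$. The logarithm of its amplification factor therefore has negative stationary drift. By the ergodic theorem, the supremum of this factor over all times is almost surely finite in the stationary regime.

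The convergence to that regime is uniform on balls, and the $F_i'$ are bounded. So the supremum is tight, uniformly over initial states in any ball. For large $R$, the probability that some $|q_i|$ ever reaches $R$ is thus as small as we please, uniformly over initial distributions with $\langle|y|^2\rangle\le C_0$.

The first term of $w$ is bounded independently of $R$. For large $R$, its mean integral is consequently at most $-(\Pm-3\delta)t_w+C$. The second term integrates to the change of $|q|^2/2$. This is at most $2NR^2$, since each position either stays fixed or stays in $[-2R,2R]$. This proves (\ref{idealwork}).

\subsection{Mechanical operations}

Now set $q=\Omega x$ and $\Phi=|q|^2/2+U(q,t)$, with $\Omega\ge\max_i\gamma_i$. Without the baths and with $U=0$, each pair $(q_i,v_i)$ rotates through the angle $\theta=\Omega t$. Take $\tau\le1$ dividing $t_1$. We use four operations.

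\begin{itemize}
\item {\em Pulse.} For one trap period, $U=\tau\sum_ih_i(q_i,\theta)$, where
\[
h_i(s,\theta)=(2\pi)^{-2}\,{\rm Re}\int_0^\infty\widehat H_i(r\cos\theta,r\sin\theta)\,{\rm e}^{{\rm i}rs}\,r\,dr
\]
and $\widehat H_i$ is the Fourier transform of $H_i=-\chi(q)F_i(v)$. The $h_i$ and all their derivatives are bounded. Fourier inversion in polar coordinates gives
\[
\int_0^{2\pi}h_i(q\cos\theta+v\sin\theta,\theta)\,d\theta=H_i(q,v).
\]
In the rotating frame this integrand, multiplied by $\tau$, is the Hamiltonian. Without the baths, a pulse therefore maps $y$ to $y+\tau X_H(y)+O(\tau^2)$, where $X_H$ is the Hamiltonian vector field of $H$.

\item {\em Exchange.} For $n=\lceil\tau^{-3}\rceil$ trap periods,
\[
U=\tfrac14\big[(1+\tfrac1{2n})^2-1\big](q_i-q_l)^2\,\zeta(\tau|q|).
\]
Without the baths and for $|y|\le1/(2\tau)$, the mode $q_i-q_l$ gains the extra phase $\pi$. The pairs $i$ and $l$ are then exactly interchanged. Note that $|U|\le C\tau$. A cyclic permutation takes $N-1$ exchanges.

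\item {\em Hold.} For a time $\tau$, $U$ is a comb of barriers,
\[
U=B\sum_i\sum_{m\in\mathbb Z}\beta\big((q_i-ma)/d\big),\qquad 0<d<a/2 .
\]
Here $\beta$ is a smooth even bump supported in $[-1,1]$, with $\beta(0)=1$ and $\beta'<0$ on $(0,1)$.

\item {\em Rest.} For a time $\sqrt{t_w}$, $U=0$.
\end{itemize}

A {\em working period} consists of $t_w/\tau$ steps, each a hold followed by a pulse, with a cyclic permutation after every $t_1/\tau$ steps. A cycle is a working period followed by a rest. The resulting potential is admissible and periodic in time. For large $\Omega$ the working period lasts $t_w+o(1)\le2t_w$.

Let $W_d(y)$ be the mean work done on the system in a working period that starts from $y$. It includes the jumps of $U$ at switching times. On every trajectory, a pulse or an exchange contributes at most $C\tau$ in absolute value, and a hold at most $2NB$.

We also consider the {\em thin comb}, $d=0$. Its teeth reflect when $v_i^2<2B$ and transmit when $v_i^2>2B$, and switching it costs nothing. Its work on every trajectory, and hence its mean work $W_0$, is bounded in absolute value by $C_Rt_w$. The constant $C_R$ does not depend on $t_w,\tau,\Omega,a,B$, and we choose it so that also $|W_*|\le C_Rt_w$.

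\subsection{Passage to the limits}

{\em (a) The thin comb approximates the ideal motor.} Take the limits $B\to\infty$, $a\to0$, $\Omega\to\infty$, $\tau\to0$, in this order. We claim that $W_0\to W_*$ uniformly on balls, apart from the null set described in (b).

Because the work is bounded, events of small probability may be discarded. We may thus assume that the number and sizes of the impacts are bounded, and that none occurs in a pulse or an exchange. Then $|y|$ is bounded independently of the four parameters, so all teeth reflect. Write $o(1)$ for terms that vanish as $a\to0$ and $\Omega\to\infty$ at fixed $\tau$. Friction changes a pulse or an exchange by $o(1)$.

In a hold, $q_i$ changes by at most $a$. Between impacts, $d(q_i^2+v_i^2)/dt=-2\gamma_iv_i^2$. Hence $|v_i|$ decays as ${\rm e}^{-\gamma_it}$ up to $o(1)$. An impact $z$ maps $|v_i|$ to $\big||v_i|+z\,{\rm sgn}\,v_i\big|$.

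Run an ideal motor $(q^*,v^*)$ on a clock that advances only during holds. Drive it with the same impacts, each multiplied by the value of ${\rm sgn}\,v_i\,{\rm sgn}\,v_i^*$ just before it, with ${\rm sgn}\,0=1$. The impact sizes are symmetric and independent of the past, so this noise has the correct law. Put
\[
\Delta=\sum_i\Big(|q_i-q_i^*|+\big||v_i|-|v_i^*|\big|\Big).
\]
The vector field in (\ref{ideal}) is Lipschitz. As the $F_i$ are odd, it is also equivariant under each reflection $v_i\to-v_i$. A step without impacts therefore changes $\Delta$ to at most $(1+C\tau)\Delta+C\tau^2+o(1)$. An impact does not itself increase $\Delta$, and each of the boundedly many steps containing one adds a further $O(\tau)$. A permutation adds $o(1)$. By Gronwall's inequality, $\Delta=O(\tau)+o(1)$ at the ends of all steps.

The work of a pulse is $\tau w(y)+O(\tau^2)+o(1)$, and $w$ is even in each $v_i$. The exchanges contribute $O(\tau)$ in total. Summing proves the claim.

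{\em (b) A smooth comb approximates the thin one.} Fix all parameters except $d$. For almost every $y$ and almost every noise realization, the thin-comb trajectory meets the teeth finitely often, with $v_i^2\ne0,2B$, and never at an impact or switching time. Indeed, the exceptional states form null sets, and the dynamics multiplies volumes by a constant. Bounces on a tooth cannot accumulate, because the energy measured from its foot decays at most exponentially.

Along such a trajectory, each encounter with a tooth of width $d$ lasts a time $O(d)$ and tends to a reflection or a transmission. For small $d$, switching the comb costs nothing. Hence $W_d\to W_0$ almost everywhere and boundedly as $d\to0$.

Let $y_k$ be the state at the start of the $k$th working period. During a rest, the form $q_i^2+v_i^2+(\gamma_i/\Omega)q_iv_i$ has a mean that relaxes to $2T_i$ at the rate $\gamma_i$. This form lies between $\frac12$ and $\frac32$ times $q_i^2+v_i^2$. With $\gamma_0=\min_i\gamma_i$, the energy balance gives
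\be
\langle|y_{k+1}|^2\rangle\le3{\rm e}^{-\gamma_0\sqrt{t_w}}\Big[\langle|y_k|^2\rangle+2\langle W_d(y_k)\rangle+4t_w\sum_i\gamma_iT_i\Big]+4\sum_iT_i .\label{rec}
\ee
For large $t_w$, the second moments are thus eventually bounded, uniformly in $d$ and in the initial distribution. In particular, the mean energy stays bounded.

Conditionally on its impact times, a rest adds a Gaussian vector to a linear function of the preceding state. With some probability $p_0>0$, the density of this vector is bounded by a fixed constant $D$. The later evolution increases the supremum of a density by at most ${\rm e}^{\Gamma t}$, whatever $U$ is. Let $t_c$ be the cycle length. For $k>m$, the distribution of $y_k$ is then the sum of a part of mass at most $(1-p_0)^m$ and a part with density at most $D{\rm e}^{\Gamma mt_c}$.

These moment and density bounds, together with bounded convergence on balls, yield
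\be
\lim_{d\to0}\ \limsup_{k\to\infty}\ \langle|W_d(y_k)-W_0(y_k)|\rangle=0,\label{dlim}
\ee
uniformly in the initial distribution. They also show that null sets of $y$ carry no weight as $k\to\infty$.

{\em (c) Choice of parameters.} With $F_i$, $t_1$ and $R$ fixed, take $t_w$ so large that (\ref{idealwork}) holds and
\[
3{\rm e}^{-\gamma_0\sqrt{t_w}}\Big(2+2C_Rt_w+4t_w\sum_i\gamma_iT_i\Big)\le\tfrac12 .
\]
Take $A$ with $A^2\ge2C_0C_Rt_w$. By (a), choose $\tau,\Omega,a,B$ so that $|W_0-W_*|\le1$ almost everywhere in $|y|\le A$. Finally, choose $d$ so that the upper limit in (\ref{dlim}) is below $1$.

Eventually $\langle W_d(y_k)\rangle\le C_Rt_w+1$. Then (\ref{rec}) shows that eventually $\langle|y_k|^2\rangle\le C_0$. Chebyshev's inequality and (\ref{idealwork}) now give
\[
\limsup_{k\to\infty}\,\langle W_d(y_k)\rangle\le-(\Pm-4\delta)t_w+3 .
\]
The cycle lasts $t_w+\sqrt{t_w}+o(1)$, and $t_w$ may be taken arbitrarily large. The output power is thus at least $\Pm-5\delta$, which proves Proposition 2. $\square$

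\section{Solution of the variational problem}

{\bf Proposition 3.} {\em For all $j>0$, $0<2jK(j)<1$. Moreover $K(10)\le1/400$, and with Euler's constant $C_E$,}
\begin{align}
2jK(j)&=1-\tfrac38j^2+o(j^2), && j\to0,\label{small}\\
K(j)&=3\,(4{\rm e}^{C_E})^{-2/3}\,{\rm e}^{-2j/3}\,[1+o(1)], && j\to\infty .\label{large}
\end{align}

\subsection{Frequent impacts}

Write $\epsilon=j$ and rescale so that the impacts have variance $2\epsilon$. Put
\[
{\cal A}f=\epsilon^{-1}(g_{2\epsilon}*f-f)=f''+\tfrac\epsilon2f^{(4)}+\tfrac{\epsilon^2}6f^{(6)}+\cdots,
\]
and let $J[\rho]$ be the rescaled $I$ divided by $\epsilon$. Thus $J[\rho]=-\int\rho\,{\cal A}\ln\rho$, and
\[
2\epsilon K(\epsilon)=\inf\{\Var\rho:\ J[\rho]\le1\}.
\]
Apply the inequality $r\ln(r/r')\ge r\varphi+r-r'{\rm e}^\varphi$ with $r=\rho(v)$, $r'=\rho(v+z)$ and $\varphi=u(v+z)-u(v)$. For any smooth $u$ with bounded derivative, this gives a bound of Donsker--Varadhan type:
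\be
J[\rho]\ge\int\rho\,G_u,\qquad G_u={\cal A}u-{\rm e}^u{\cal A}{\rm e}^{-u}.\label{dual}
\ee

Let $\He_n$ be the Hermite polynomials for the weight $g$, and let $\langle\cdot\rangle_g$ denote the average with this weight. Expand $G_u+v^2$ in powers of $\epsilon$ for $u=v^2/2+\epsilon u_1+\epsilon^2u_2$. The zeroth order is $2$. The first order is $2(u_1''-vu_1')-\frac12\He_4$, which vanishes for $u_1=-\He_4/16$. The second order is $2(u_2''-vu_2')+Y$, where
\[
Y=-u_1'^2+\tfrac12\big[u_1^{(4)}+(gu_1)^{(4)}/g-u_1\He_4\big]-\tfrac16\He_6 .
\]
The square bracket and $\He_6$ have zero Gaussian mean, so $\langle Y\rangle_g=-\langle u_1'^2\rangle_g=-3/8$. Since $\He_n''-v\He_n'=-n\He_n$, an even polynomial $u_2$ of degree at most six makes the second order equal to $-3/8$ identically.

To use this in (\ref{dual}) we must truncate. Let $M_0=\epsilon^{-1/10}$ and $4^{-11}M_0\le M\le M_0$, and define
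\[
u'=M\omega(v/M)+\zeta(v/M)(\epsilon u_1'+\epsilon^2u_2').
\]
Here $\omega$ is smooth and odd, $\omega(s)=s$ for $|s|\le1$, $|\omega(s)|\le\min(|s|,2)$, and $\omega$ is constant for $s\ge2$. For small $\epsilon$ we have $|u'|\le3M$, and $u'',\dots,u^{(8)}$ are uniformly bounded. Therefore
\[
|({\rm e}^{-u})^{(8)}(v+z)|\le CM^8{\rm e}^{3M|z|}{\rm e}^{-u(v)},
\]
and the Taylor remainder in $G_u$ is $O(\epsilon^3M^8)$.

For $|v|\le M$ we obtain $G_u+v^2=2-\frac38\epsilon^2+O(\epsilon^{11/5})$. For all $v$ we have $G_u=-M^2\omega(v/M)^2+O(1)$. So $G_u+v^2$ is at least $-C$ everywhere, and at least $12M^2-C$ for $|v|>4M$.

The density $g$ has $J=1$ and variance $1$, so it suffices to consider centered $\rho$ with $J\le1$ and $\Var\rho\le1$. Let $m(M)$ be the probability of $|v|>M$. Then (\ref{dual}) gives
\be
\Var\rho\ge1-\tfrac38\epsilon^2-C\epsilon^{11/5}-Cm(M)+11M^2m(4M).\label{boot}
\ee
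In particular, $m(4M)\le CM^{-2}[\epsilon^2+m(M)]$. Eleven iterations, starting from $m\le1$, yield
\[
m(M_0)\le C(\epsilon^2M_0^{-2}+M_0^{-22})=O(\epsilon^{11/5}).
\]
Equation (\ref{boot}) with $M=M_0$ is now the lower bound in (\ref{small}).

For the upper bound take $\rho=g(1+\epsilon\varphi)$. Here $\varphi$ is even, smooth and compactly supported, with $\langle\varphi\rangle_g=\langle v^2\varphi\rangle_g=0$. For impacts of variance $2\epsilon'$, with $\epsilon'=O(\epsilon)$, Taylor expansion gives
\[
I=\epsilon'\big[1+\epsilon^2\langle\varphi'^2\rangle_g-\tfrac12\epsilon\epsilon'\langle\He_4\varphi\rangle_g+O(\epsilon^3)\big].
\]
As $\varphi$ approaches $\He_4/16$ in the Gaussian Sobolev norm, $\langle\varphi'^2\rangle_g-\frac12\langle\He_4\varphi\rangle_g$ tends to $\frac38-\frac34=-\frac38$. Given any $c<3/8$, we can therefore fix $\varphi$ so that $\epsilon'=\epsilon/(1-c\epsilon^2)$ gives $I\le\epsilon$ for small $\epsilon$. Then $K(\epsilon)\le1/(2\epsilon')$, which completes (\ref{small}).

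Finally, let $\epsilon$ be arbitrary. The first variation of $J$ at $g$ is $G_{v^2/2}$, which has the form $c_1-c_2{\rm e}^{c_3v^2}$ with $c_2,c_3>0$. This is not a quadratic polynomial. Some perturbation $g(1+s\varphi)$ of the above kind therefore makes $J<1$ at variance $1$. Admixing a little of a narrower Gaussian lowers the variance while keeping $J\le1$. Hence $2\epsilon K(\epsilon)<1$.

\subsection{Rare impacts}

Return to impacts of unit variance. With $\mu=p*g$,
\[
I[p]=-S[p]-\int\mu\ln p .
\]
For $p$ of finite variance, both terms lie in $(-\infty,\infty]$. We show that, as $k\to0$,
\be
\inf_{\Var p\le k}I[p]=-\tfrac32\ln k+\ln\frac{3\sqrt3}4-C_E+o(1).\label{inv}
\ee
Inverting this gives (\ref{large}), and also $K>0$. We use $\int g\ln u^2=-C_E-\ln2$. For centered $p$ with $\Var p\le k$, the density $\mu$ tends uniformly to $g$ and has second moment at most $1+k$.

For the lower bound, split the second moment of $p$ into the parts $k_1$ from $|u|\le k^{1/4}$ and $k_2$ from the complement. The complement has probability at most $\sqrt k$. Fix $\eta>0$. The Gaussian entropy bound, applied to the two parts, gives
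\[
S[p]\le\tfrac12\ln[2\pi{\rm e}(k_1+\eta k)]+o(1).
\]
Put $Z=\eta k$ on the inner region and $Z=u^2$ on the outer one. By Jensen's inequality and $S[\mu]\ge S[g]$,
\begin{align*}
-\int\mu\ln p&\ge S[\mu]+\int\mu\ln Z-\ln\int pZ\\
&\ge\tfrac12\ln2\pi{\rm e}-C_E-\ln2-\ln(k_2+\eta k)+o(1).
\end{align*}
Since $\sqrt{s_1}\,s_2\le2(s_1+s_2)^{3/2}/(3\sqrt3)$, the lower bound in (\ref{inv}) follows on letting $\eta\to0$.

For the upper bound take
\[
p=(1-m)g_{k/3}+p_2,\qquad p_2(u)=\frac{2k}3\,\frac{g(u)}{u^2+k},\qquad m=\int p_2=O(\sqrt k).
\]
Then $\Var p\le k$. Concavity of $S$ and $p_2\le1$ give $S[p]\ge\frac12\ln(2\pi{\rm e}k/3)+o(1)$. Also
\[
-\int\mu\ln p\le-\int\mu\ln p_2=-\ln\frac{2k}3+\tfrac12\ln2\pi{\rm e}-C_E-\ln2+o(1).
\]
This proves (\ref{inv}).

For the simpler density $p=(1-2k/3)g_{k/3}+(2k/3)g$, with $k<1$, the same two estimates give
\[
I[p]\le-\tfrac32\ln k+\ln(3\sqrt3/2)+k/2
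\]
without a remainder. At $k=1/400$ the right side is below $9.95$. So $K(10)\le1/400$, and Proposition 3 is proved. $\square$

\section{Results}

Propositions 1 and 2 combine into our main statement.

{\bf Theorem.} {\em For any $N$, any positive $\gamma_i,\lambda_i,T_i$ and any initial distribution with finite second moments,}
\be
\sup_\Phi\,\liminf_{t\to\infty}\frac{Q(t)}t=\sup_\Phi\,\limsup_{t\to\infty}\frac{Q(t)}t=\Pm ,
\ee
{\em where the suprema run over admissible potentials and $\Pm$ is given by (\ref{IK})--(\ref{Pmax}). Time-periodic potentials suffice.}

For one coordinate, the fraction of the injected power $\gamma T$ that can be converted into work is
\be
\frac{\Pm}{\gamma T}=1-2\epsilon K(\epsilon)=
\begin{cases}
\frac38\epsilon^2\,[1+o(1)], & \epsilon\to0,\\[2pt]
1-6(4{\rm e}^{C_E})^{-2/3}\,\epsilon\,{\rm e}^{-2\epsilon/3}[1+o(1)], & \epsilon\to\infty .
\end{cases}
\ee
It lies strictly between $0$ and $1$ for every $\epsilon$. For the parameters of \cite{BC}, the choice $j_i=\epsilon_i$ and the bound $K(10)\le1/400$ give
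\be
0.95\,\gamma_xT\le\Pm\le1.0001\,\gamma_xT .
\ee
Almost all of the power injected by that bath is thus available as work.

For a static periodic potential under a load $f$, with limiting drift velocities $V_i$, Proposition 1 gives the load--velocity inequality
\be
f\cdot V+\sum_i\gamma_iV_i^2\le\Pm .\label{load}
\ee
It applies to the Porto rotor in either gear, and to any other smooth periodic track.

Now let all $\epsilon_i\to0$ at fixed $\gamma_i$ and $T_i$, and write $j_i=\epsilon_is_i$. The constraint becomes $\sum_i\gamma_is_i\le\Gamma$, so the $s_i$ are bounded. By (\ref{small}), the quantity to be maximized is
\[
\sum_i\gamma_iT_i\Big[1-\frac1{s_i}+\Big(\frac38+o(1)\Big)\epsilon_i^2s_i\Big].
\]
The maximum tends to $\sum_i\gamma_iT_i-(\sum_i\gamma_i\sqrt{T_i})^2/\Gamma$. This has the form of the variance of $\sqrt T$ found for Gaussian baths in \cite{Mov}. At a common temperature the limit is zero. The constraint then gives $\sum_i\gamma_i(1-1/s_i)\le-\sum_i\gamma_i(s_i-1)^2/s_i$, so the optimal $s_i$ tend to $1$ and
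\be
\Pm=\Big(\frac38+o(1)\Big)\,T\sum_i\gamma_i\epsilon_i^2 .\label{thermal}
\ee
By (\ref{load}) and (\ref{thermal}), the lifting power of any ratchet vanishes at least quadratically with the mean waiting times between impacts. Its unloaded drift vanishes at least linearly. Both statements are uniform in the potential.

This locates the source of the work reported in \cite{BC}. Linear friction with discrete impacts is not an equilibrium bath, even when the two-point correlations are thermal. The stationary velocity of a free particle in it has the fourth cumulant $3\epsilon T^2$. The available power disappears together with this departure from equilibrium, and no conflict with the Second law arises.

\section{Conclusions}

For Langevin dynamics with linear friction and Gaussian-sized Poisson impacts, we have proved the following:
\begin{itemize}
\item The maximum output power equals (\ref{Pmax}), for any number of coordinates, impact rates and temperatures.
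\item A prescribed periodic drive approaches this value from every initial state, without measurement or feedback.
\item At one temperature the maximum is positive for all finite impact rates. It vanishes quadratically, with coefficient $3/8$, in the thermal limit. For one coordinate it approaches the whole injected power exponentially fast as impacts become rare.
\item Every static ratchet obeys the load--velocity inequality (\ref{load}).
\end{itemize}
The potentials that approach the maximum are time dependent, as in Porto's original treatment, and they need large stiffness and fine spatial structure. We have not shown that a static potential can approach $\Pm$. Nor have we computed the current for the particular Coulomb potential of \cite{Por,BC}, for which we give only the upper bound.

\end{document}
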